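# A one-page proof of the optimal prophet inequality for unions of easy systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhang proved that a union of $k$ set systems, each with an $\alpha$-competitive prophet inequality, has an $O(\alpha\log k/\log\log k)$-competitive prophet inequality. Their proof rests on Ledoux's concentration inequality for suprema of empirical processes. We give a one-page proof from first principles, using only convexity and independence. The same calculation improves the dependence on $\alpha$. For constant $\alpha$ it gives the ratio $(1+o(1))\ln k/\ln\ln k$, whose leading constant is optimal.

## 1. Setting and results

There are $n$ items with independent nonnegative values $v_1,\dots,v_n$, drawn from known distributions. They arrive in an order chosen by an adaptive online adversary. On seeing an item's value, the algorithm must irrevocably accept or reject it. The accepted set must belong to
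$$\mathcal F=\mathcal F_1\cup\dots\cup\mathcal F_k,$$
where each $\mathcal F_j\subseteq 2^{[n]}$ is nonempty and downward-closed. Write
$$f_j(x)=\max_{S\in\mathcal F_j}\sum_{i\in S}x_i,\qquad f=\max_j f_j,\qquad \mathsf{opt}=\mathbb E f(v).$$
An algorithm with expected reward $\mathsf{alg}$ is *$\beta$-competitive* if $\mathsf{opt}\le\beta\cdot\mathsf{alg}$. Throughout, we assume that each $\mathcal F_j$ on its own admits an $\alpha$-competitive algorithm, where $\alpha\ge1$.

We discard items that lie in no feasible set, so all singletons are feasible. We may assume $0<\mathsf{opt}<\infty$: the case $\mathsf{opt}=0$ is trivial, and if $\mathsf{opt}=\infty$ one can accept an item of infinite mean. For $k\ge3$, put
$$L=\frac{\ln k}{\ln\ln k}\ \ (\ge e).$$

### Previous results

**Theorem (Zhang and Zhang [ZZ26]).** *The union $\mathcal F$ admits an $O(\alpha L)$-competitive algorithm.*

For constant $\alpha$, this is optimal up to a constant factor, by an example of Babaioff, Immorlica and Kleinberg [BIK07].

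To my knowledge, the only previous proof is that of [ZZ26], which builds on Rubinstein [Rub16]. It splits into three cases, and the main case has four steps:

1. Import Ledoux's tail bound [Led97], which is proved by the entropy method, and extract an explicit constant from its proof.
2. Integrate that bound to show that the optimum reaches half its mean with constant probability.
3. Apply the bound again to show that the most promising subsystem has mean at least $1$, after scaling.
4. Apply it a third time to compare that mean with $\mathsf{opt}$.

### What is new

**Theorem 1.** *There is an online algorithm for $\mathcal F$ such that, for every $\lambda>0$,*
$$\frac{\mathsf{opt}}{\mathsf{alg}}\ \le\ 1+\frac{\ln k+\alpha(e^\lambda-1)}{\lambda}. \tag{1}$$
*In particular, for $k\ge3$, taking $\lambda=\ln\ln k$ gives a ratio of at most $1+(1+\alpha)L\le 3\alpha L$.*

For $k\le2$, taking $\lambda=1$ gives a ratio of at most $4\alpha$.

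The main contribution is the proof, all of which is in Section 2. It is simpler in two ways.

* **The reduction is direct.** The three cases and the tail estimates are replaced by one truncation and one application of Jensen's inequality.
* **No concentration theorem is imported.** We need one exponential moment bound, Lemma 2. Its statement is known [Mas00, BLM00]. Its standard proof uses tensorization of entropy, a modified logarithmic Sobolev inequality and a differential inequality (see [Led19]). We obtain it from a three-step calculation in one variable, by multiplying the variables not yet revealed by a constant.

Two short supplements follow, neither of which is needed for Theorem 1. The formal theorem in [ZZ26] names a particular algorithm, and Section 3 proves the guarantee for that algorithm too. Section 4 records the sharper bounds that (1) gives.

### Credit for ideas

Choosing between one large item and one subsystem is the strategy of [ZZ26]. The threshold rule is Samuel-Cahn's [SC84]. Bounding a maximum by a sum of exponentials is standard. Zhang [Zha26] uses an exponential moment induction and Jensen's inequality to obtain an $O(\log n/\log\log n)$ prophet inequality for binary values. Our coordinate-by-coordinate proof of Lemma 2 is in the spirit of the infimum-convolution method of Maurey [Mau91], which Samson [Sam07] applied to suprema of sums. No result of these papers is assumed below.

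## 2. The proof

**Lemma 2.** *Let $g(x)=\max_{S\in\mathcal G}\sum_{i\in S}x_i$ for a nonempty family $\mathcal G\subseteq2^{[n]}$. If $X_1,\dots,X_n\in[0,1]$ are independent and $\lambda>0$, then*
$$\mathbb E\,e^{\lambda g(X)}\le\exp\big((e^\lambda-1)\,\mathbb E g(X)\big).$$

*Proof.* Put $Y_i=\lambda X_i$ and $c=(e^\lambda-1)/\lambda\ge1$. Let $h$ be any convex function on $[0,\infty)$ with $0\le h(y)-h(0)\le y$. Then
$$\mathbb E\,e^{h(Y_i)}\ \le\ e^{h(0)}\big(1+c\,\mathbb E[h(Y_i)-h(0)]\big)\ \le\ e^{\,h(0)+c\,\mathbb E[h(Y_i)-h(0)]}\ \le\ e^{\mathbb E h(cY_i)}. \tag{2}$$
The first step is the chord bound $e^z\le1+cz$ for $z\in[0,\lambda]$. The second is $1+z\le e^z$. The third is $c\,(h(y)-h(0))\le h(cy)-h(0)$, which holds because $h$ is convex and $c\ge1$.

Now reveal the variables one at a time, multiplying the unrevealed ones by $c$:
$$H_i=\mathbb E\big[\,g(Y_1,\dots,Y_i,\,cY_{i+1},\dots,cY_n)\ \big|\ Y_1,\dots,Y_i\,\big],\qquad 0\le i\le n.$$
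Condition on $(Y_1,\dots,Y_{i-1})=(y_1,\dots,y_{i-1})$, and let
$$h(y)=\mathbb E\,g(y_1,\dots,y_{i-1},\,y,\,cY_{i+1},\dots,cY_n).$$
This function is an average of maxima of lines of slope $0$ or $1$, so (2) applies to it. By independence, $H_i=h(Y_i)$ and $H_{i-1}=\mathbb E h(cY_i)$. Thus (2) says that $\mathbb E[e^{H_i}\mid Y_1,\dots,Y_{i-1}]\le e^{H_{i-1}}$.

It follows that $\mathbb E e^{H_n}\le e^{H_0}$. This is the claim, since $H_n=\lambda g(X)$ and $H_0=c\lambda\,\mathbb E g(X)$. ∎

*Proof of Theorem 1.* Let $\mu=\max_j\mathbb E f_j(v)$, and let $T>0$ solve
$$T=\sum_i\mathbb E\,(v_i-T)^+ .$$
A solution exists because the right side is continuous and nonincreasing in $T$, and positive at $0$.

**The algorithm.** Running the given algorithm for a subsystem that attains $\mu$ earns at least $\mu/\alpha$ in expectation.

Alternatively, accept only the first item with value above $T$. In any arrival order, this earns at least
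$$T\cdot\mathbf 1[\max_i v_i>T]\ +\ \sum_i(v_i-T)^+\cdot\mathbf 1[v_\ell\le T\text{ for all }\ell\ne i].$$
Let $q=\Pr[\max_i v_i\le T]$. By independence, the expectation of this expression is at least $(1-q)T+qT=T$.

Our algorithm uses the rule with the larger guarantee, so
$$\mathsf{alg}\ge\max\{T,\ \mu/\alpha\}. \tag{3}$$

**The prophet.** Let $X_i=\min(v_i,T)/T\in[0,1]$. Since $v_i=TX_i+(v_i-T)^+$, we have
$$\mathsf{opt}\le T\,\mathbb E f(X)+T\qquad\text{and}\qquad \mathbb E f_j(X)\le\mu/T\ \text{ for all } j.$$
By Jensen's inequality and Lemma 2,
$$e^{\lambda\mathbb E f(X)}\ \le\ \mathbb E\max_j e^{\lambda f_j(X)}\ \le\ \sum_{j=1}^k\mathbb E\,e^{\lambda f_j(X)}\ \le\ k\,e^{(e^\lambda-1)\mu/T}.$$
Taking logarithms and substituting gives
$$\mathsf{opt}\ \le\ T+\frac{T\ln k+(e^\lambda-1)\mu}{\lambda}.$$
By (3), $T\le\mathsf{alg}$ and $\mu\le\alpha\cdot\mathsf{alg}$. This proves (1). ∎

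## 3. The original algorithm

Let $k\ge3$, and let $t$ be the largest number with $\Pr[\max_i v_i\ge t]\ge\frac12$. Put $u_i=v_i\mathbf 1[v_i\le2t]$ and $w=\mathbb E f(u)$. Let $R$ be the expected contribution of values above $2t$ to the offline optimum. Algorithm 1 of [ZZ26] is as follows.

* **(a)** If $t>\mathsf{opt}/(200000L)$, accept the first item with value at least $t$.
* **(b)** Otherwise, if $R\ge\mathsf{opt}/2$, accept the first item with value above $2t$.
* **(c)** Otherwise, ignore values above $2t$. Choose $j$ maximizing $p_j=\Pr[f_j(u)\ge w/2]$, and run the given algorithm for $\mathcal F_j$.

**Proposition 3.** *This algorithm is $O(\alpha L)$-competitive.*

*Proof.* In case (a), $\mathsf{alg}\ge t/2\ge\mathsf{opt}/(400000L)$.

In case (b), the maximality of $t$ gives $\Pr[\max_i v_i\le2t]\ge\frac12$. A value above $2t$ is accepted whenever all other values are at most $2t$. By independence,
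$$\mathsf{alg}\ge\tfrac12\sum_i\mathbb E\big[v_i\mathbf 1[v_i>2t]\big]\ge R/2\ge\mathsf{opt}/4.$$

In case (c), $w\ge\mathsf{opt}-R\ge\mathsf{opt}/2$, so $u_i\le2t\le w/(10L)$. Rescale the values so that $w=10L$. Then $u_i\in[0,1]$.

Let $Z=f(u)/w$, so $\mathbb EZ=1$. Lemma 2 with $X=u/w$ and $\lambda=1$ gives $\mathbb EZ^2\le\mathbb Ee^Z\le e^{e-1}<6$. By Cauchy–Schwarz,
$$\tfrac12\le\mathbb E\big[Z\,\mathbf 1[Z\ge\tfrac12]\big]\le\sqrt{6\Pr[Z\ge\tfrac12]}.$$
Hence $\Pr[f(u)\ge w/2]\ge1/24$. By a union bound, the chosen $j$ has $p_j\ge1/(24k)\ge k^{-4}$.

Let $\gamma=\mathbb Ef_j(u)$. Markov's inequality and Lemma 2 with $\lambda=\ln\ln k$ give
$$k^{-4}\le p_j\le\exp\big((e^\lambda-1)\gamma-5\lambda L\big)\le k^{\gamma-5}.$$
So $\gamma\ge1=w/(10L)$, and $\mathsf{alg}\ge\gamma/\alpha\ge\mathsf{opt}/(20\alpha L)$. ∎

## 4. Sharper consequences

**Corollary 4.** *Let $k\ge3$.*

1. *The ratio in Theorem 1 is at most $1+2\ln k\big/\ln\!\big(1+\frac{\ln k}{\alpha}\big)$. In particular, it is at most $1+2L/\varepsilon$ whenever $\alpha\le(\ln k)^{1-\varepsilon}$ with $\varepsilon>0$.*
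2. *If $k\to\infty$ and $\alpha=(\ln k)^{o(1)}$, the ratio is at most $(1+o(1))L$.*
3. *The leading constant in part 2 is optimal, even for $\alpha=1$.*

*Proof.* For part 1, take $\lambda=\ln(1+(\ln k)/\alpha)$ in (1).

For part 2, take $\lambda=\ln(1+L/\alpha)=(1-o(1))\ln\ln k$. The numerator in (1) is then $\ln k+L=(1+o(1))\ln k$.

For part 3, we use the example of [BIK07] with adjusted parameters. Take $k$ disjoint groups of $m=\lfloor L\rfloor-1$ items each. Let $\mathcal F_j$ consist of all subsets of group $j$, so $\alpha=1$. Each value is independently $1$ with probability $p=1/\ln k$, and $0$ otherwise. Fix any arrival order.

Since $p^m\ge p^{L-1}=(\ln k)/k$, some group consists entirely of ones with probability at least $1-e^{-kp^m}\ge1-1/k$. Thus $\mathsf{opt}\ge(1-1/k)m=(1-o(1))L$.

An online algorithm commits to a group when it first accepts an item. That item is worth at most $1$, and the unseen items of its group have expected total value at most $mp$. Hence $\mathsf{alg}\le1+mp\le1+1/\ln\ln k=1+o(1)$. ∎
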